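\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\pb}{\overline{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Wb}{\overline{W}}

\title{On the isotopy classification of closed $4$-manifolds in the $7$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify smooth embeddings of a closed connected $4$-manifold $N$ in $S^7$ up to isotopy, with no hypothesis on $H_1(N)$. If $N$ is oriented, an embedding determines a spin$^c$ structure with $c_1^2=\sigma(N)$, and every such structure occurs. The embeddings with a given structure correspond to the orbits of a linear action of $H^1(N)$ on an explicit abelian group, built from the first homology of the determinant circle bundle. Earlier classifications required $H_1(N)$ to be torsion-free, and contained an indeterminacy when $H_1(N)\neq0$.

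If $N$ is non-orientable, the exterior of an embedding has second homotopy group $\Z/2$. We obtain a complete invariant with values in the orbit set of an affine action of $H^1(N;\Z/2)$, and we show that all values occur. In both cases the surgery obstruction is an Arf type invariant of a unimodular lattice with a homomorphism to an abelian group.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, manifolds are smooth and compact, and $N$ is a closed connected $4$-manifold. If $N$ is orientable, an orientation is fixed. Coefficients are integral unless others are shown. The spin characteristic class $p_1/2$ is denoted by $\pb$, and $\Emb(N)$ is the set of isotopy classes of smooth embeddings $N\to S^7$.

The knotting problem asks for the isotopy classes of embeddings of a given $n$-manifold in $S^m$. Haefliger \cite{H63} reduced it to equivariant homotopy theory when $2m\geq 3n+4$. For $n=4$ this covers $m\geq8$, so $m=7$ is the first case beyond that range.

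The existence of embeddings $N\to S^7$ is understood. For oriented $N$, Bo\'echat and Haefliger \cite{BH} attached to an embedding a characteristic class $u\in H^2(N)$ with $u^2=\sigma(N)$, and used it to decide existence. Fang \cite{F} showed that a non-orientable $N$ embeds exactly when its normal Stiefel--Whitney class $\overline w_3(N)$ vanishes.

Less is known about classification. The knots $S^4\to S^7$ form a group $\Z/12$ (see \cite{H66,CS11}), which acts on $\Emb(N)$ by connected sum. Skopenkov \cite{Sk} and Crowley and Skopenkov \cite{CS11} applied Kreck's modified surgery \cite{K} to the exterior of an embedding, and determined $\Emb(N)$ when $H_1(N)=0$. For orientable $N$ with torsion-free $H_1(N)$, Crowley and Skopenkov found the quotient of $\Emb(N)$ by the knots \cite{CS21}. They described the action of the knots up to an indeterminacy, which is already present for $S^1\times S^3$ \cite{CS22}. We know of no classification when $H_1(N)$ has torsion or when $N$ is non-orientable. This leaves two problems.

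\begin{prob}
Determine $\Emb(N)$, with the action of the knots, for every orientable $N$.
\end{prob}
\begin{prob}
Classify the embeddings of non-orientable $N$.
\end{prob}

Both answers involve the same group. Let $\Pi$ be a finitely generated abelian group. Let $\Gamma(\Pi)$ be Whitehead's group \cite{Wh}, the target of the universal homogeneous quadratic function $\gamma\mapsto\gamma^2$. The pairing $\gamma*\gamma'=(\gamma+\gamma')^2-\gamma^2-\gamma'^2$ is bilinear, and $\gamma*\gamma=2\gamma^2$. In $\Pi\oplus\Gamma(\Pi)$ put
\[
[\gamma]=(\gamma,\gamma^2),\qquad [\gamma,\gamma']=[\gamma+\gamma']-[\gamma]-[\gamma']=(0,\gamma*\gamma'),
\]
and let $J(\Pi)$ be the subgroup generated by the elements $[\gamma]$. Given $\eta\in\Pi$, let $R\subset J(\Pi)$ be the subgroup generated by
\begin{equation}\label{R}
[\eta],\qquad [\gamma]-[\eta-\gamma]+[\eta]=(2\gamma,\gamma*\eta)\quad(\gamma\in\Pi),\qquad 12[\eta,\eta].
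\end{equation}
We define
\[
G(\Pi,\eta)=J(\Pi)/R .
\]
Automorphisms of $\Pi$ that fix $\eta$ act on this group.

Let $N$ be oriented and let $\s$ be a spin$^c$ structure on $N$. Let $\Pi_\s$ be the first homology group of the circle bundle with Euler class $c_1(\s)$, and let $\eta\in\Pi_\s$ be the class of the fibre. A class $a\in H^1(N)$ can be evaluated on $\Pi_\s$, and it acts by
\begin{equation}\label{tau}
\tau_a(\gamma)=\gamma+2a(\gamma)\,\eta .
\end{equation}

\begin{thm}\label{main}
Let $N$ be oriented.
\begin{enumerate}
\item An embedding $f\colon N\to S^7$ determines a spin$^c$ structure $\s(f)$ on $N$, which is an isotopy invariant. A structure $\s$ arises in this way if and only if $\langle c_1(\s)^2,[N]\rangle=\sigma(N)$.
\item For each such $\s$, the isotopy classes with $\s(f)=\s$ are in bijection with the orbit set $G(\Pi_\s,\eta)/H^1(N)$ of the linear action \eqref{tau}.
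\item Under this bijection, connected sum with a generator of $\Emb(S^4)$ adds $[\eta,\eta]$.
\end{enumerate}
\end{thm}

For non-orientable $N$, let $C$ be the exterior of an embedding and put $\Pi=\pi_3(C)$. There is a distinguished element $\eta\in\Pi$ with $4\eta=0$ and $\Pi/\Z\eta\cong H^3(N)$. Formula \eqref{tau} now makes sense for $a\in H^1(N;\Z/2)$; see Section \ref{exteriors}.

\begin{thm}\label{main2}
Let $N$ be non-orientable with $\overline w_3(N)=0$.
\begin{enumerate}
\item There is an isotopy invariant $\s(f)$ with values in a torsor over $H^2(N;\Z/2)$, and every value occurs.
\item The isotopy classes with a given value are in bijection with the orbits of an affine action $\xi\mapsto\tau_a\xi+c(a)$ of $H^1(N;\Z/2)$ on $G(\Pi,\eta)$.
\item Connected sum with a generator of $\Emb(S^4)$ adds $[\eta,\eta]$. In particular, twice any knot acts trivially.
\end{enumerate}
\end{thm}

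The finitely many elements $c(a)$ are characteristic numbers of an arbitrary null-bordism of an explicit $7$-manifold (Section \ref{classify}). We do not give a closed formula for them in general, so Theorem \ref{main2} is less explicit than Theorem \ref{main}.

\begin{cor}\label{examples}
\begin{enumerate}
\item $\Emb(S^1\times S^3)$ is the quotient of $\Z\times\Z\times\Z/12$ by the relation $(l,b,k)\sim(l,\,b+2l,\,k+2b+l)$.
\item If $N$ is a rational homology $4$-sphere with $H_1(N)\cong\Z/p$, where $p$ is an odd prime, then $\Emb(N)$ has $12p^3$ elements.
\item The non-orientable $S^3$-bundle over $S^1$ has exactly two embeddings up to isotopy.
\end{enumerate}
\end{cor}

\begin{rmk}
If $H_1(N)=0$ and $c_1(\s)$ has divisibility $d$, then $\Pi_\s=\Z/d$ is generated by $\eta$. The group $G(\Pi_\s,\eta)$ is then cyclic, of order $\gcd(d,3)$ for odd $d$ and $\gcd(d/2,12)$ for even $d$. This agrees with \cite{CS11}.
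\end{rmk}

\begin{rmk}
The main idea comes from Xu's classification of certain rational homology $7$-spheres with finite $\pi_2$ \cite{X}. Xu reduces the modified surgery obstruction to a unimodular lattice $V$ with a homomorphism to $\Z\oplus\Z/p$. He shows that a Lagrangian in the kernel is obstructed by an Arf type invariant, and identifies that invariant with a characteristic number.

For a bordism between two exteriors we find the same situation, once the tubular neighbourhood is glued back. The homomorphism now takes values in $\Z\oplus\pi_3(C)$, and the Arf type invariant lies in $\Gamma(\pi_3(C))$. The use of modified surgery on exteriors is due to \cite{Sk,CS11}. Witt groups of lattices with a homomorphism to an abelian group are studied in general by Crowley and Nagy \cite{CN}. We prove directly the algebraic statement that we need.
\end{rmk}

Section \ref{exteriors} describes exteriors and the invariant $\s(f)$. Section \ref{obstruction} identifies the surgery obstruction of a bordism between embeddings. Section \ref{classify} proves Theorems \ref{main} and \ref{main2}, using the obstructions of self-bordisms computed in Section \ref{compute}. The bordism groups are treated in Section \ref{bordism}, and the Arf type invariant in Section \ref{arf}.

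\section{Embeddings and their exteriors}\label{exteriors}

Put $A=H^4(N)$ and $K=K(A,2)$. Thus $A=\Z$ if $N$ is oriented, and $A=\Z/2$ otherwise. We have $H_3(K)=0$. The group $H_4(K)$ is $\Z$ or $\Z/4$ respectively, generated by the image of $[\CP^2]$. We identify a class in $H^2(-;A)$ with a map to $K$, and we form relative groups using mapping cylinders.

\subsection{The third homotopy group}

Let $f\colon N\to S^7$ be an embedding with normal bundle $\nu$, sphere bundle $\pi\colon P\to N$ and exterior $C$, so that $\partial C=P$. By general position $C$ is simply connected. Alexander duality gives $H_k(C)\cong H^{6-k}(N)$ for $2\le k\le5$. In particular $H_2(C)\cong A$ is generated by a fibre of $\pi$, and there is a unique class $x\in H^2(C;A)$ with value $1$ on the fibre.

The map $x\colon C\to K$ is $3$-connected. Hence $\Pi_f=\pi_3(C)$ is identified with $H_4(K,C)$, and there is an exact sequence
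\begin{equation}\label{Pi}
H_4(C)\longrightarrow H_4(K)\longrightarrow \Pi_f\longrightarrow H_3(C)\longrightarrow0 .
\end{equation}
Let $\eta\in\Pi_f$ be the image of $[\CP^2]$.

Every element of $H_3(C)\cong H^3(N)$ is represented by $\pi^{-1}(O)\cong S^1\times S^2$, for some orientation-preserving circle $O\subset N$. If $\gamma\in\Pi_f$ maps to this element and $a\in H^1(N;A)$, put $a(\gamma)=\langle a,[O]\rangle\in A$. This defines $\tau_a$ by \eqref{tau} in both cases.

\begin{lem}\label{PiLemma}
\begin{enumerate}
\item The map $H_4(K,P)\to\Pi_f$ restricts to an isomorphism on the kernel of $H_4(K,P)\to H_3(P)\to H_3(N)$.
\item Let $N$ be oriented and put $u=\pi_!(x^2)\in H^2(N)$. Then $\Pi_f$ is isomorphic, over $H_1(N)$, to the first homology of the circle bundle with Euler class $u$, and $\eta$ corresponds to a fibre. In particular $\{k\in\Z: k\eta=0\}=\langle u,H_2(N)\rangle$.
\end{enumerate}
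\end{lem}

\begin{proof}
(1) The Mayer--Vietoris sequence of $S^7$ gives $H_k(P)\cong H_k(C)\oplus H_k(N)$ for $k=3,4$. So $H_4(P)$ and $H_4(C)$ have the same image in $H_4(K)$, and the kernel of $H_3(P)\to H_3(N)$ maps isomorphically to $H_3(C)$. Now compare the exact sequence of $(K,P)$ with \eqref{Pi}.

(2) A cocycle $\phi\colon D_n\to\Z$ on a free chain complex $D$ determines a group
\[
(\Z\oplus Z_{n-1}(D))\big/\{(\phi(z),-\partial z):z\in D_n\},
\]
which is an extension of $H_{n-1}(D)$ by $\Z/\phi(H_n(D))$. For $x^2$ on the chains of $C$ this group is $\Pi_f$. For $u$ on the chains of $N$ it is the first homology of the circle bundle. The transfer, followed by $P\subset C$, is a chain map of degree $2$ from $N$ to $C$. It pulls $x^2$ back to $u$, and it induces isomorphisms $H_k(N)\to H_{k+2}(C)$ for $k=1,2$. The five lemma applies.
\end{proof}

\subsection{Normal structures}

A \emph{normal structure} on $N$ is an isomorphism class of triples $(\nu,s,x)$. Here $\nu$ is a rank $3$ bundle, $s$ is a spin structure (including an orientation) on $TN\oplus\nu$, and $x\in H^2(P;A)$ is a class on the sphere bundle with value $1$ on the fibres. The structure is \emph{admissible} if $[P,x]=0\in\Omega_6^{Spin}(K)$. An embedding $f$ determines an admissible normal structure $\s(f)$, which is an isotopy invariant.

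\begin{lem}\label{structures}
If $N$ is oriented, the admissible normal structures correspond to the spin$^c$ structures with $\langle c_1^2,[N]\rangle=\sigma(N)$, and $c_1=\pi_!(x^2)$. If $N$ is non-orientable and $\overline w_3(N)=0$, they form a torsor over $H^2(N;\Z/2)$.
\end{lem}

\begin{proof}
Let $N_0$ be $N$ minus an open disc. It has the homotopy type of a $3$-complex, so the stable normal bundle reduces to rank $3$ over $N_0$. The reduction extends over $N$ because $\pi_2(SO_3)=0$. Hence a pair $(\nu_0,s_0)$ exists.

For another pair $(\nu,s)$, the spin-preserving isomorphisms $\nu_0\to\nu$ are those that lift to sections of an $S^3$-bundle over $N$. So one exists over $N_0$, and it is unique up to homotopy over the $2$-skeleton. The obstruction to finding one over $N$ is a class $k\in H^4(N;\pi_3(SO_3))=A$. The coefficients are untwisted because $O_3=SO_3\times\{\pm1\}$. All values of $k$ arise by regluing over the top cell.

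A class $x$ is determined by its restriction over the $2$-skeleton, and it extends uniquely from $N_0$ to $N$. Thus the normal structures correspond to pairs $(k,x)$, with $x$ a class on the sphere bundle of $\nu_0$. Changing $k$ by $1$ replaces $P$ by its fibre sum with the twistor fibration $\CP^3\to S^4$. This changes $\langle x^3,[P]\rangle\in A$ by $\pm1$. Hence for each $x$ there is exactly one $k$ with $x^3=0$.

Let $N$ be non-orientable. Since $w_3(\nu_0)=\overline w_3(N)=0$, the Gysin sequence shows that the classes $x$ form a torsor over $H^2(N;\Z/2)$. By Proposition \ref{groups}, admissibility means $x^3=0$.

Let $N$ be oriented. The classes $x$ correspond to the spin$^c$ structures on $\nu$, by writing $P$ as the projectivization of a rank $2$ complex bundle. The structure $s$ converts these to spin$^c$ structures on $N$, normalized so that $c_1=u=\pi_!(x^2)$. Write $x^2=ux-v$ with $v\in H^4(N)=\Z$. Then $p_1(\nu)=u^2-4v$ and $\langle x^3,[P]\rangle=u^2-v$. If $x^3=0$, it follows that
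\[
\langle p_1(P)x,[P]\rangle=p_1(N)+p_1(\nu)=3(\sigma(N)-u^2).
\]
Apply Proposition \ref{groups} again.
\end{proof}

\begin{lem}\label{exist}
Every admissible normal structure is $\s(f)$ for some embedding $f$.
\end{lem}

\begin{proof}
Choose a spin null-bordism $(C',x)$ of $(P,x)$. After surgery, $x\colon C'\to K$ is $3$-connected. The closed spin manifold $M=D(\nu)\cup C'$ is simply connected. It is $2$-connected, because $H_2(C')$ is generated by a fibre of $P$. The Thom class of $\nu$ in $H^3(M,C';A)$ is the coboundary of $x$, so $[N]=0\in H_4(M;A)$.

Since $\Omega_7^{Spin}=0$, there is a $3$-connected bordism from $M$ to $S^7$. Its homology relative to $M$ is free and concentrated in degree $4$. So $S^7$ is obtained from $M$ by surgery on a link of $3$-spheres. Each component has intersection number $0\in A$ with $N$. Both codimensions are at least $3$, so the Whitney trick moves the link off $N$. The surgery then leaves an embedding of $N$ in $S^7$. The spin structure and the class $x$ extend over the surgery, so the normal structure is the given one.
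\end{proof}

\section{Identify the surgery obstruction}\label{obstruction}

A \emph{bordism} $\B$ from $f_0$ to $f_1$ consists of the following data:
\begin{itemize}
\item a spin $8$-manifold $\Wh$ with boundary $-S^7\sqcup S^7$;
\item a neat embedding $N\times I\to\Wh$ restricting to $f_0$ and $f_1$;
\item a class $x\in H^2(W;A)$ on its exterior $W$, with value $1$ on the normal $2$-spheres.
\end{itemize}
Thus $\partial W=C_0\cup(P\times I)\cup C_1$. Bordisms can be composed and reversed. We write $\Wb$ for the closed manifold obtained by capping $\Wh$ with two discs, and $\Pi_i$ for $\Pi_{f_i}$.

\begin{lem}\label{bordant}
There is a bordism from $f_0$ to $f_1$ if and only if $\s(f_0)=\s(f_1)$.
\end{lem}

\begin{proof}
A bordism gives a normal structure over $N\times I$, which proves necessity. Conversely, an isomorphism of normal structures makes $C_0\cup_P-C_1$ a closed spin manifold with a class $x$ extending the given ones. It bounds some $(W,x)$, because $\Omega_7^{Spin}(K)=0$ by Proposition \ref{groups}. Put $\Wh=W\cup(D(\nu)\times I)$.
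\end{proof}

By Lemma \ref{PiLemma}(1), both $\Pi_0$ and $\Pi_1$ are identified with the kernel of $H_4(K,P\times I)\to H_3(N)$. This gives an isomorphism $t_\B\colon\Pi_1\to\Pi_0$ that preserves $\eta$.

The union of the incoming sphere and the tubular neighbourhood of $N\times I$ deformation retracts to that sphere. So excision gives, with any coefficients,
\begin{equation}\label{excision}
H^k(W,C_0)\cong H^k(\Wb)\qquad(1\le k\le6),
\end{equation}
and likewise in homology and for $C_1$. Let $\iota\in H^4(K,C_0;\Pi_0)=\operatorname{Hom}(\Pi_0,\Pi_0)$ be the identity. Put $y=x^*\iota\in H^4(W,C_0;\Pi_0)\cong H^4(\Wb;\Pi_0)$ and define
\[
\omega(\B)=\big(\langle\pb\,y,[\Wb]\rangle,\ \langle\mathfrak P(y),[\Wb]\rangle\big)\in\Pi_0\oplus\Gamma(\Pi_0).
\]
Here $\mathfrak P\colon H^4(-;\Pi_0)\to H^8(-;\Gamma(\Pi_0))$ is the Pontryagin square \cite{Wh}. It is natural, and $\mathfrak P(y+y')-\mathfrak P(y)-\mathfrak P(y')$ is the cup product of $y$ and $y'$ formed with the pairing $*$. For an integral class $v$ one has $\mathfrak P(v\gamma)=v^2\gamma^2$.

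Suppose that $y=\sum v_i\gamma_i$ with $v_i\in H^4(\Wb)$ and $\gamma_i\in\Pi_0$. Writing cup products as integers, we get
\begin{equation}\label{formula}
\omega(\B)=\sum_i(\pb v_i)[\gamma_i]+\sum_i\frac{v_i^2-\pb v_i}{2}[\gamma_i,\gamma_i]+\sum_{i<j}(v_iv_j)[\gamma_i,\gamma_j].
\end{equation}
The coefficients are integers, because $\pb$ is characteristic.

\begin{prop}\label{properties}
\begin{enumerate}
\item The element $\omega(\B)$ lies in $J(\Pi_0)$. It depends only on the spin bordism class of $(W,x)$ relative to the boundary.
\item We have $\omega(\B\B')=\omega(\B)+t_\B\,\omega(\B')$, $t_{\B\B'}=t_\B t_{\B'}$ and $\omega(\B^{-1})=-t_\B^{-1}\omega(\B)$.
\item Every element of $J(\Pi_0)$ is $\omega(\B)$ for some bordism $\B$ starting at $f_0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{vanishing}
The embeddings $f_0$ and $f_1$ are isotopic if and only if some bordism $\B$ between them has $\omega(\B)=0$.
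\end{prop}

\begin{proof}[Proof of Proposition \ref{properties}]
The excision \eqref{excision} also applies to a bordism of $(W,x)$ relative to the boundary. So $y$ extends over the resulting spin bordism of $\Wb$, and $\omega$ is invariant.

Let $B=BSpin\times K$, the normal $2$-type of the exteriors. By \cite[Proposition 4]{K}, surgery in the interior makes $W\to B$ $4$-connected. Call such a bordism \emph{reduced}. In that case $(W,C_i)$ and $\Wb$ are $3$-connected, and $V=H_4(\Wb)$ is a unimodular lattice. The class $y$ is the homomorphism
\[
g\colon V\cong H_4(W,C_0)\longrightarrow H_4(K,C_0)=\Pi_0 .
\]
Formula \eqref{formula} applies, and (1) follows.

For (2) we may assume that both bordisms are reduced. The homomorphism $g$ factors through
\[
H_4(\Wh)\to H_4(\Wh,N\times I)\cong H_4(W,P\times I)\to H_4(K,P\times I).
\]
By exactness, this composite lands in the kernel of the map to $H_3(N)$. This description of $g$ does not prefer either end. So the lattice of $\B\B'$ is $V\oplus V'$, with the homomorphism $(g,t_\B g')$. The lattice of $\B^{-1}$ is $-V$, with the homomorphism $t_\B^{-1}g$. This proves (2).

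For (3), represent $\gamma\in\pi_3(C_0)$ by an embedded sphere. Every $3$-sphere in $S^7$ is unknotted. We can therefore attach a $4$-handle to $S^7\times I$ along it, framed so that $\Wb=\pm\mathbb HP^2$, with either sign. The new boundary is $S^7$, and $x$ extends over the handle. Let $v$ be the generator of $V$ with $\pb(v)=1$. After reversing the orientation of the sphere if necessary, $g(v)=\gamma$. Thus $\omega=\pm[\gamma]$. By (2), composites of such bordisms realize all of $J(\Pi_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanishing}]
An isotopy is a bordism with $\Wb=S^8$. Conversely, let $\omega(\B)=0$. Add to $W$ a copy of $-\Wb$ with $x=0$. This does not change $\omega$, and now $\sigma(\Wb)=0$ and $\pb^2=0$. Then make the bordism reduced.

The stable framing of $S^7$ gives $H_4(B,C_0)=H_4(BSpin)\oplus\Pi_0=\Z\oplus\Pi_0$. The exact sequence of the triple $(B,W,C_0)$ becomes
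\[
\pi_5(B,W)\cong H_5(B,W)\longrightarrow V\xrightarrow{(\pb,\,g)}\Z\oplus\Pi_0\longrightarrow0 .
\]
Proposition \ref{Lagrangian} applies. After connected sum of $W$ with copies of $S^4\times S^4$, the lattice $V$ has a Lagrangian in the kernel of $(\pb,g)$.

Lift a basis of this Lagrangian to $\pi_5(B,W)$, and take the images in $\pi_4(W)$. These classes have stably trivial normal bundles, and all their intersection numbers vanish. Since $W$ is simply connected, they are represented by disjoint embedded spheres with trivial normal bundles. Surgery on them turns $\Wb$ into a homotopy sphere and keeps $W$ simply connected. By \eqref{excision}, $W$ is now an $h$-cobordism from $C_0$ to $C_1$, which is a product along $P\times I$.

The $h$-cobordism theorem gives an orientation-preserving diffeomorphism $h$ of $S^7$ with $hf_0=f_1$. By the disc theorem, $h$ is isotopic to a diffeomorphism that is the identity on a disc containing $f_0(N)$. Hence $f_1$ is isotopic to $f_0$.
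\end{proof}

\section{Classify the embeddings}\label{classify}

Fix an embedding $f$ with exterior $C$, and put $\Pi=\Pi_f$ and $G=G(\Pi,\eta)$. A bordism $\T$ from $f$ to itself acts on $J(\Pi)$ by the affine map $\xi\mapsto\omega(\T)+t_\T\xi$. By Proposition \ref{properties}(2), these maps form a group $\mathcal A$.

The double $X=\partial(C\times I)$ carries the class $x$ pulled back from $C$. For $a\in H^1(N;A)$, let $\delta a\in H^2(X;A)$ be the Mayer--Vietoris coboundary of $\pi^*a$. Since $\Omega_7^{Spin}(K)=0$, the pair $(X,x+\delta a)$ bounds. Any null-bordism is the exterior of a self-bordism $\T_a$ of $f$. Let $c(a)\in G$ be the class of $\omega(\T_a)$. The next two propositions are proved in Section \ref{compute}.

\begin{prop}\label{self}
With a suitable sign convention for $\delta$, we have $t_{\T_a}=\tau_a$. The element $c(a)$ does not depend on the null-bordism. The maps $\rho_a(\xi)=\tau_a\xi+c(a)$ define an action of $H^1(N;A)$ on $G$, and $J(\Pi)/\mathcal A=G/H^1(N;A)$.
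\end{prop}

\begin{prop}\label{cocycle}
Let $N$ be oriented. There are elements $\ell(a)\in\Pi$, for $a\in H^1(N)$, such that
\[
c(a)=2[\eta,\ell(a)]+a(\ell(a))\,[\eta,\eta]\qquad\text{and}\qquad \big(b(\ell(a))-a(\ell(b))\big)\,\eta=0
\]
for all $a,b\in H^1(N)$.
\end{prop}

\begin{thm}\label{classification}
Let $f'$ be an embedding with $\s(f')=\s(f)$, and let $\B$ be a bordism from $f$ to $f'$. The $\rho$-orbit of $\omega(\B)$ in $G$ depends only on the isotopy class of $f'$. This invariant is a bijection
\[
\{f'\in\Emb(N):\s(f')=\s(f)\}\longrightarrow G/H^1(N;A).
\]
\end{thm}

\begin{proof}
A bordism $\B$ exists by Lemma \ref{bordant}. Let $\B'$ be a second bordism starting at $f$. Suppose first that the two outgoing embeddings are isotopic. After appending an isotopy we may assume that they are equal. Then $\T=\B'\B^{-1}$ is a self-bordism, and $\omega(\B')=\omega(\T)+t_\T\omega(\B)$. So the two invariants lie in one $\mathcal A$-orbit.

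Conversely, suppose that $\omega(\B')=\omega(\T)+t_\T\omega(\B)=\omega(\T\B)$ for some self-bordism $\T$. Then $(\T\B)^{-1}\B'$ has $\omega=0$, and the outgoing embeddings are isotopic by Proposition \ref{vanishing}. Surjectivity follows from Proposition \ref{properties}(3). Finally, Proposition \ref{self} identifies the $\mathcal A$-orbits with the $\rho$-orbits.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Statement 1 of both theorems follows from Lemmas \ref{structures} and \ref{exist}. Statement 2 of Theorem \ref{main2} is Theorem \ref{classification}.

Let $N$ be oriented. Lemma \ref{PiLemma}(2) identifies $\Pi$ with $\Pi_\s$. For Statement 2 of Theorem \ref{main} it suffices to show that $\rho$ has a fixed point, since a translation then conjugates $\rho$ to the linear action $\tau$.

Choose a basis $a_1,\dots,a_r$ of $H^1(N)$, and elements $e_j\in\Pi$ with $a_i(e_j)=\delta_{ij}$. Write
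\[
\ell(a_i)=\sum_j\lambda_{ij}e_j+e_i',\qquad\text{where } a_j(e_i')=0\text{ for all }j.
\]
By Proposition \ref{cocycle}, $(\lambda_{ij}-\lambda_{ji})\eta=0$. Put
\[
\xi_0=\sum_i\lambda_{ii}[e_i]+\sum_{i<j}\lambda_{ij}[e_i,e_j]+\sum_i[e_i,e_i'] .
\]
In $G$ we have $[\eta]=0$, and hence $[2\eta]=[\eta,\eta]$. Therefore
\begin{align*}
(\tau_{a_i}-1)[e_i]&=2[\eta,e_i]+[\eta,\eta],\\
(\tau_{a_i}-1)[e_i,e_j]&=2[\eta,e_j]\quad(j\ne i),\\
(\tau_{a_i}-1)[e_i,e_i']&=2[\eta,e_i'],
\end{align*}
and $\tau_{a_i}$ fixes the remaining terms of $\xi_0$. Thus
\[
(\tau_{a_i}-1)\xi_0=2[\eta,\ell(a_i)]+\lambda_{ii}[\eta,\eta]=c(a_i).
\]
So $-\xi_0$ is fixed by every $\rho_{a_i}$.

It remains to prove Statement 3. For $N=S^4$ we have $\Pi=\Z\eta$, and $G\cong\Z/12$ is generated by $[\eta,\eta]$. Take a reduced bordism from the standard embedding to a knot $\kappa$. For any embedding $f'$ of $N$, form its sum with the product bordism of $f'$ along an arc $\{pt\}\times I$. The result is a bordism from $f'$ to $f'\#\kappa$ with the same lattice. Its homomorphism $g$ is the original one followed by $\Z\eta\to\Pi_{f'}$.

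So if $\kappa$ has invariant $k[\eta,\eta]$, then connected sum with $\kappa$ adds $k[\eta,\eta]$. In particular the knot with $k=1$ generates $\Emb(S^4)$. If $4\eta=0$, then $2[\eta,\eta]=(0,4\eta^2)=4[\eta]\in R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}, Statements 1 and 2]
For $S^1\times S^3$ there is one spin$^c$ structure, and $\Pi=\Z\eta\oplus\Z\gamma$. The group $J(\Pi)$ is free on $[\eta]$, $[\gamma]$, $[\eta,\eta]$, $[\eta,\gamma]$ and $[\gamma,\gamma]$. The relations \eqref{R} eliminate $[\eta]$ and $[\gamma,\gamma]$. So $G$ consists of the elements $l[\gamma]+b[\eta,\gamma]+k[\eta,\eta]$ with $k\in\Z/12$. Substituting $\gamma+2\eta$ for $\gamma$ gives the stated relation.

In Statement 2 there are $p$ spin$^c$ structures. All of them satisfy $c_1^2=0=\sigma(N)$, and $H^1(N)=0$. If $c_1=0$, then $\Pi=\Z\eta\oplus\Z/p$ and $J(\Pi)=J(\Z)\oplus(\Z/p)^3$, so $G\cong\Z/12\oplus(\Z/p)^2$. Otherwise $\Pi=\Z$ and $\eta=p$. Then $J(\Z)=\{(i,j):i\equiv j\bmod 2\}$, and $R$ is generated by $(1,p)$ and $(0,24p^2)$. So $G\cong\Z/12p^2$. In both cases $|G|=12p^2$.
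\end{proof}

\section{Compute the invariants of self-bordisms}\label{compute}

The normal bundle of $N\times I$ in a self-bordism determines an automorphism $\varphi$ of $\nu$, up to homotopy. Since $\Wh$ is spin, $\varphi$ preserves the spin structure on $TN\oplus\nu$. Hence $\varphi$ lifts to a section of a bundle of groups with fibre $S^3$.

We apply the Pontryagin--Thom construction to such a section. The preimage of $-1$ is a union of circles. Their normal bundles are identified with the oriented bundle $\Lambda^2\nu$, so the circles preserve orientation. It follows that $\varphi$ is homotopic to a product of automorphisms of the following form. Each is supported in a tube $S^1\times D^3\subset N$ over which $\nu$ is trivialized, and is given there by a map $(D^3,\partial D^3)\to(SO_3,1)$ generating $\pi_3(SO_3)$.

The trivializations and the spin structure $s$ induce a spin structure on $S^1$. Call the tube \emph{even} if this structure bounds. One twist in the framing of the tube changes the spin structure on $S^1$. It also multiplies the automorphism by the one that is supported in a ball and given by the non-trivial element of $\pi_4(SO_3)$. Thus the possible $\varphi$ are generated by the ball automorphism and the automorphisms of even tubes.

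We realize these by a local construction. Let $D\subset N\times(0,1)$ be a submanifold of codimension $0$, and let $Q\subset P\times I$ be its preimage. Let $Q'$ be the sphere bundle of a second bundle over $D$, identified with the first one over $\partial D$. Suppose that $E$ is a spin manifold with $\partial E=Q\cup Q'$, and that the spin structure and the map $x$ extend from $Q$ to $E$. Then
\[
W=(C\times I)\cup_QE
\]
is the exterior of a self-bordism. We have $H^*(W,C_0)=H^*(E,Q)$, and $y$ is induced by $(E,Q)\to(K,C)$.

In the next two lemmas $D$ projects to a ball or a tube in $N$. The group $\Pi$ is generated by $\eta$ and by relative cycles whose boundaries lie over circles missing this ball or tube. So $t_\T=1$ in both lemmas.

\begin{lem}\label{ball}
The ball automorphism is realized by a self-bordism with $\omega=\pm[\eta]$.
\end{lem}

\begin{proof}
Here $D$ is a $5$-ball, and $Q\cup Q'$ is the non-trivial $S^2$-bundle over $S^5$. Let $\zeta\to\CP^2$ be the orthogonal complement of the tautological line in $\mathbb C^3$. Its sphere bundle consists of the pairs $(l,v)$ with $v\perp l$. It fibres over $S^5$ with fibre $\mathbb P(v^\perp)$. This is the required bundle, since $SU_3\to S^5$ represents the non-trivial element of $\pi_4(SU_2)$.

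Take $E=D(\zeta)$ and let $x$ be the hyperplane class $h$, up to sign. Since $c(\zeta)=1+h+h^2$, the manifold $E$ is spin and $\pb(E)=h^2$. The group $H_*(E,Q)$ is generated by the zero section $v$. It satisfies $v\cdot v=\pm1$, $\pb(v)=1$ and $g(v)=\eta$. So $\omega=\pm[\eta]$.
\end{proof}

\begin{lem}\label{tube}
The automorphism of an even tube with core $O$ is realized by a self-bordism with $\omega=(2\gamma,\gamma*\eta)$, where $\gamma\in\Pi$ maps to $\pm[\pi^{-1}(O)]\in H_3(C)$.
\end{lem}

\begin{proof}
Here $D=S^1\times D^4$ and $Q\cup Q'=S^1\times\CP^3$, fibred over $S^1\times S^4$ by the twistor fibration. As the tube is even, we may take $E=D^2\times\CP^3$, with $x$ the hyperplane class up to sign. The homology of $(E,Q)$, and hence that of $\Wb$, is torsion-free, of rank $2$ in degree $4$.

Let $\beta=\{0\}\times\CP^2$. Then $\beta\cdot\beta=0$, $\pb(\beta)=2$ and $g(\beta)=\eta$. Next choose a twistor fibre $\CP^1$ over a point of the hemisphere belonging to $Q'$. Close up $D^2\times\CP^1$ by the normal discs $S^1\times D^3$ of $N\times I$. This gives a $4$-sphere $\alpha\subset\Wb$. Varying the point of the hemisphere shows that $\alpha$ has trivial normal bundle. So $\alpha\cdot\alpha=0$ and $\pb(\alpha)=0$.

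Orient $\alpha$ so that $\alpha\cdot\beta=1$. The element $\gamma=g(\alpha)$ maps to $\pm[\pi^{-1}(O)]$. Identifying homology with cohomology, we have $y=\beta\gamma+\alpha\eta$. Hence $\pb y=2\gamma$ and $\mathfrak P(y)=\gamma*\eta$.
\end{proof}

\begin{lem}\label{closed}
Adding a closed spin manifold $(Z,x)$ to the exterior of a bordism changes $\omega$ by an element of $R$. The change $12[\eta,\eta]$ occurs.
\end{lem}

\begin{proof}
On $Z$ we have $y=v\eta$, where $v=x^2$ if $A=\Z$. If $A=\Z/2$, then $v\in H^4(Z;\Z/4)$ is the Pontryagin square of $x$. In that case Proposition \ref{groups}(3) lets us assume that $x=w_2(F)$ for an oriented rank $3$ bundle $F$. The Pontryagin square of $w_2(F)$ is $p_1(F)$ mod $4$, so we may take $v=p_1(F)$.

In both cases $v$ is now integral, and the change in $\omega$ is
\[
(\pb v)[\eta]+\tfrac12(v^2-\pb v)[\eta,\eta].
\]
If $A=\Z$, the Dirac operator twisted by the line bundle of $x$ has index $\widehat A(Z)+(v^2-\pb v)/24$. So the second coefficient is divisible by $12$. If $A=\Z/2$, twisting by $F\otimes\mathbb C$ gives the index $3\widehat A(Z)+(v^2-\pb v)/12$. So the second coefficient is even, and $2[\eta,\eta]=4[\eta]$. In either case the change lies in $R$.

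For $Z=(S^2)^4$, with $x$ the sum of the four generators, the change is $12[\eta,\eta]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{self}]
The map $\gamma\mapsto(2\gamma,\gamma*\eta)$ is a homomorphism that sends $\eta$ to $2[\eta]$. Every element of $H_3(C)$ comes from the core of an even tube. So Lemmas \ref{ball}--\ref{closed} show that $\mathcal A$ contains all translations by $R$.

Let $\T$ be any self-bordism. Compose it with the bordisms of Lemmas \ref{ball} and \ref{tube} and their inverses, until $\varphi$ is homotopic to the identity. This changes its affine map only by a translation in $R$. We may now identify $\partial W$ with $X$. By the Mayer--Vietoris sequence, and because $H^1(P;A)=H^1(N;A)$, the class on $\partial W$ is $x+\delta a$ for some $a$.

Two null-bordisms of $(X,x+\delta a)$ are bordant relative to the boundary after a closed manifold is added to one of them. By Lemma \ref{closed}, their invariants agree modulo $R$, and they have the same isomorphism $t$. So $c(a)$ is well defined, and $\mathcal A$ is generated by the translations by $R$ and the maps of the $\T_a$. The exterior of $\T_a\T_b$ has boundary $(X,x+\delta(a+b))$, so we obtain an action.

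Finally, we compute $t_{\T_a}$. It fixes $\eta$. Let $\gamma$ be represented by a relative cycle with boundary $\pi^{-1}(O)=S^1\times S^2$. Transport changes $\gamma$ by the class in $H_4(K)$ of a map $S^1\times S^2\times S^1\to K$. This map is induced by the integral class $h+k\,\theta\theta'$. Here $h,\theta,\theta'$ are the generators of the three factors, and $k$ is an integer representing $a(\gamma)$. The square of this class is $\pm2k$. The sign depends only on conventions, and we absorb it into $\delta$. Thus $t_{\T_a}=\tau_a$.
\end{proof}

To compute $c(a)$ we use a hypersurface dual to $a$.

\begin{lem}\label{hypersurface}
Let $a\in H^1(N;A)$ be dual to a closed, oriented, co-oriented hypersurface $Y\subset N$, with parallel copy $Y^+\subset N$. Put $P_Y=\pi^{-1}(Y)$. Assume that $x|_{P_Y}$ comes from an integral class, again called $x$, with value $1$ on the fibres. Then
\[
c(a)=2[\eta,\ell]+m[\eta,\eta],
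\]
where $\ell\in\Pi$ maps to $\pm\,x\cap[P_Y]\in H_3(C)$ and $m\equiv\lk(Y,Y^+)\pmod2$. The sign depends only on orientation conventions.
\end{lem}

\begin{proof}
The bundle $\nu|_Y$ is spin, hence trivial, so $P_Y=Y\times S^2$. Since $\Omega_3^{Spin}(\CP^\infty)=0$, there is a spin manifold $\Omega$ with $\partial\Omega=Y$, without closed components, such that $x$ extends to an integral class $x_0$ on $\Omega\times S^2$.

Apply the local construction to $D=Y\times D^2$, a tubular neighbourhood of $Y\times\{\frac12\}$. Take
\[
E=(\Omega\times S^2)\times S^2,\qquad Q=P_Y\times D^2_+,\qquad Q'=P_Y\times D^2_-,\qquad x=x_0+h,
\]
where $h$ generates $H^2(S^2,D^2_+)$ for the last factor. The normal bundle is unchanged. On $P\times I$ the class $x$ changes by the Thom class of $P_Y\times\{\frac12\}$. With the right sign of $h$, this is a model for $\T_a$.

Let $y_0\in H^4(E,Q;\Pi)$ be the pullback of $x_0^*\iota\in H^4(\Omega\times S^2,P_Y;\Pi)$. The difference $y-y_0$ comes from $H^4(E,\Omega\times S^2\times D^2_+;\Pi)$, and this group injects into $H^4(E;\Pi)$. In the latter group $y=(x_0+h)^2\eta$ and $y_0=x_0^2\eta$. Therefore
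\[
y=y_0+2w\eta,\qquad w=x_0h\in H^4(E,Q)\cong H^4(\Wb).
\]

As a class on $\Wb$, $y_0$ is pulled back from the $6$-dimensional complex $(\Omega\times S^2)/P_Y$, through the collapse $\Wb\to E/\partial E$. So $\mathfrak P(y_0)=0$. Also $\pb y_0=0$, since $\pb(E)$ comes from $H^4(\Omega)=0$. Put $\ell=\langle y_0w,[\Wb]\rangle\in\Pi$. Then
\[
\omega=2[\eta,\ell]+\big(2(\pb w)\eta,\,4w^2\eta^2\big)\equiv2[\eta,\ell]+(2w^2-\pb w)[\eta,\eta]\pmod R .
\]
So $m=2w^2-\pb w\equiv w^2\pmod 2$. Moreover $\ell=\pm\langle x_0^*\iota\cup x_0,[\Omega\times S^2,P_Y]\rangle$. This is the image in $H_4(K,C)$ of $\pm x_0\cap[\Omega\times S^2,P_Y]$, whose boundary is $\pm x\cap[P_Y]$.

It remains to find $w^2$. Let $\Omega'\subset\Omega\times S^2$ be a submanifold dual to $x_0$, with boundary $Y'\subset P_Y$. The class $w$ is dual to the following cycle in $\Wb$. Take $\Omega'\times\{z\}$ with $z\in D^2_-$, extend its boundary along $P\times I$ to the outgoing sphere, and cap it there by a chain.

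Use two points $z$ whose coordinates normal to $Y$ in $N$ are different. The two cycles then meet only through their caps. Hence $w^2=\pm\lk(Y',Y'')$, where $Y''$ is a copy of $Y'$ lying over $Y^+$. The cycles $Y'$ and $Y''$ project with degree one to $Y$ and $Y^+$, inside disjoint parts of the normal disc bundle. So $\lk(Y',Y'')=\pm\lk(Y,Y^+)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cocycle}]
As $N$ is oriented, Lemma \ref{hypersurface} applies to every $a$. We omit $\pi^*$ from the notation. For $b\in H^1(N)$, let $\hat b\in H^3(C)$ be the Alexander dual class, given by linking with a hypersurface dual to $b$. We normalize it so that $\hat b|_P=xb+r_b$ for some $r_b\in H^3(N)$. Put
\[
\lambda(a,b)=\langle\hat b\,x\,a,[P]\rangle .
\]
By Lemma \ref{hypersurface}, $b(\ell(a))=\pm\lambda(a,b)$, with a sign independent of $a$ and $b$.

Since $P$ bounds $C$, we have $\langle\hat b\,\hat a,[P]\rangle=0$. Hence $\lambda(a,b)=-\langle b\,r_a,[N]\rangle$. Expanding $\hat b$ instead gives
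\[
\lambda(a,b)=\langle u\,b\,a,[N]\rangle+\langle r_b\,a,[N]\rangle=\langle u\,b\,a,[N]\rangle+\lambda(b,a).
\]
The integer $\langle u\,b\,a,[N]\rangle$ lies in $\langle u,H_2(N)\rangle$, so it annihilates $\eta$ by Lemma \ref{PiLemma}(2). This is the second assertion.

Finally $\lambda(a,a)=\pm\lk(Y',Y^+)=\pm\lk(Y,Y^+)$, so $m\equiv a(\ell(a))\pmod2$. Adding a multiple of $\eta$ to $\ell(a)$ does not change any $b(\ell(a))$. We can therefore absorb the even number $m-a(\ell(a))$ into $\ell(a)$. This gives the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}, Statement 3]
Here $H^2(N)=H^3(N)=0$, $H^2(N;\Z/2)=0$ and $\overline w_3(N)=0$. So there is one admissible normal structure. By \eqref{Pi}, $\Pi=\Z/4$ is generated by $\eta$. The group $J(\Z/4)$ consists of the pairs in $\Z/4\oplus\Z/8$ of equal parity, and $R$ is generated by $(1,1)$. Hence $G\cong\Z/2$, generated by $[\eta,\eta]$.

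The non-zero class $a\in H^1(N;\Z/2)$ is dual to a fibre $Y=S^3$. Lemma \ref{hypersurface} applies and gives $c(a)=\lk(Y,Y^+)[\eta,\eta]$. Let $Y^-$ be the parallel copy on the other side of $Y$. The monodromy reverses orientation, so $Y^+$ is homologous to $-Y^-$ in $N\setminus Y$. Linking of $3$-cycles in $S^7$ is symmetric, and therefore
\[
\lk(Y,Y^+)=-\lk(Y,Y^-)=-\lk(Y^+,Y)=-\lk(Y,Y^+).
\]
So $c(a)=0$, and there are two orbits.
\end{proof}

\section{Compute the bordism groups}\label{bordism}

\begin{prop}\label{groups}
Let $K=K(A,2)$, with $A=\Z$ or $\Z/2$.
\begin{enumerate}
\item The group $\Omega_6^{Spin}(K)$ is detected by the numbers $x^3$ and $p_1x$ if $A=\Z$, and by $x^3\in\Z/2$ if $A=\Z/2$.
\item $\Omega_7^{Spin}(K)=0$.
\item If $A=\Z/2$, then $w_2\colon BSO_3\to K$ induces a surjection on $\Omega_8^{Spin}$.
\end{enumerate}
\end{prop}

For $A=\Z$ these statements are well known; see \cite{Wa,KS}. Statement 1 for $A=\Z/2$ is due to Zhubr \cite{Z}. We include its proof because the same calculation gives the other statements.

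\begin{proof}
Let $A=\Z/2$. The integral groups $H_q(K)$ for $q=2,\dots,8$ are \cite{Ca}
\[
\Z/2,\quad0,\quad\Z/4,\quad\Z/2,\quad\Z/2,\quad\Z/2,\quad\Z/8\oplus\Z/2 .
\]
The mod $2$ cohomology is a polynomial ring on $x$, $x_3=\Sq^1x$, $x_5=\Sq^2x_3$ and generators of degree at least $9$. We have $\Sq^1x_5=x_3^2$ and $\Sq^2x_5=0$. The Cartan formula gives
\begin{gather*}
\Sq^2(x^2)=x_3^2,\qquad \Sq^2(xx_3)=x^2x_3+xx_5,\qquad \Sq^2(x_3^2)=0,\\
\Sq^2(x^3)=x^4+xx_3^2,\qquad \Sq^2(x^2x_3)=\Sq^2(xx_5)=x_3^3+x^2x_5 .
\end{gather*}
The classes $x^2x_3+xx_5$, $x^4+xx_3^2$ and $x_3^3+x^2x_5$ are not killed by $\Sq^1$. So they are not reductions of integral classes, and each is non-zero on some integral homology class.

Consider the reduced Atiyah--Hirzebruch spectral sequence $\widetilde H_p(K;\Omega_q^{Spin})\Rightarrow\widetilde\Omega_{p+q}^{Spin}(K)$. The differential $d_2$ from the row $q=1$ is dual to $\Sq^2$. From the row $q=0$ it is reduction mod $2$ followed by the dual of $\Sq^2$ \cite{T}. The formulas above give
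\[
E^3_{4,2}=E^3_{5,1}=E^3_{6,1}=E^3_{7,0}=E^3_{7,1}=0,\qquad E^3_{5,2}\cong\Z/2,\qquad |E^3_{8,0}|=8 .
\]
Also $E^2_{3,4}=0$.

In total degree $6$ there remain $E_{6,0}\cong\Z/2$, which is detected by $x^3$ and realized by $\CP^3$, and $E_{2,4}\cong\Z/2$, which is generated by $K3\times S^2$. In $\Omega_6^{Spin}(\CP^\infty)$ the manifold $K3\times S^2$ has $(x^3,p_1x)=(0,\pm48)$. So it equals $\pm2(8[\CP^3,h]-[\CP^3,2h])$. Replacing $x$ by $-x$ acts by $-1$ on $\Omega_6^{Spin}(\CP^\infty)$ and does not change the image in $\Omega_6^{Spin}(K)$. That image is therefore killed by $2$, and $K3\times S^2$ bounds over $K$. This proves (1).

The only differential that can kill $E_{2,4}$ is $d_3$ on $E^3_{5,2}$. Hence this differential is injective, and nothing survives in total degree $7$. This proves (2).

In total degree $8$ there remain $E_{4,4}$, $E_{6,2}$ and $E_{8,0}$. The maps $H_4(BSO_3)\to H_4(K)$ and $H_6(BSO_3;\Z/2)\to H_6(K;\Z/2)$ are onto. The terms $E_{4,4}$ and $E_{6,2}$ for $BSO_3$ support no differentials, since $H_3(BSO_3)=0$. So the first two terms are in the image.

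For $E_{8,0}$ we use $Z=G_2/SO_4$. By \cite[\S17]{BoH}, it is a spin $8$-manifold with $H^2(Z;\Z/2)\cong\Z/2$, and the generator has non-zero fourth power. This generator is $w_2$ of the bundle associated with a surjection $SO_4\to SO_3$, because $G_2$ is $2$-connected. The iterated Pontryagin square of the generator is odd in $\Z/8$. So $Z$ represents an element of order $8$ in $H_8(K)$, which generates $E^3_{8,0}$. This proves (3).
\end{proof}

\section{The Arf type invariant}\label{arf}

Let $V$ be a unimodular symmetric lattice, and let $g\colon V\to\Pi$ be a homomorphism to a finitely generated abelian group. Write $\Pi=\bigoplus_{i=1}^r(\Z/n_i)\gamma_i$ with $n_i\geq0$. Choose $v_i\in V$ with $g(v)=\sum(v_i\cdot v)\gamma_i$. Each $v_i$ is determined modulo $n_iV$. Put
\[
\Xi(g)=\sum_i(v_i\cdot v_i)\,\gamma_i^2+\sum_{i<j}(v_i\cdot v_j)\,\gamma_i*\gamma_j\in\Gamma(\Pi).
\]
The group $\Gamma(\Pi)$ is the direct sum of the cyclic groups generated by the $\gamma_i^2$ and the $\gamma_i*\gamma_j$ with $i<j$ \cite{Wh}. The order of $\gamma_i*\gamma_j$ is $\gcd(n_i,n_j)$. The order of $\gamma_i^2$ is $n_i$ for odd $n_i$, and $2n_i$ for even $n_i$; here order $0$ means infinite order. So $\Xi(g)$ does not depend on the choice of the $v_i$.

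For a reduced bordism, $\omega=(g(\pb),\Xi(g))$. When $\Pi=\Z/p$ with $p$ odd, $\Xi$ is the invariant of \cite{X}.

\begin{prop}\label{Lagrangian}
Let $\pb\in V$ be a characteristic vector, also viewed as a homomorphism $V\to\Z$. Assume that $(\pb,g)\colon V\to\Z\oplus\Pi$ is onto and that
\[
\sigma(V)=0,\qquad \pb\cdot\pb=0,\qquad g(\pb)=0,\qquad \Xi(g)=0 .
\]
Then, after adding hyperbolic planes on which $\pb$ and $g$ vanish, the lattice has a Lagrangian contained in the kernel of $(\pb,g)$.
\end{prop}

\begin{proof}
We change the $v_i$ modulo $n_i$ until $\pb,v_1,\dots,v_r$ span an isotropic subgroup.

Since $g(\pb)=0$, we have $\pb\cdot v_i\in n_i\Z$. Choose $v_0$ with $\pb\cdot v_0=1$, and replace $v_i$ by $v_i-(\pb\cdot v_i)v_0$. Now $\pb\cdot v_i=0$, so $v_i\cdot v_i$ is even. Together with $\Xi(g)=0$ this gives
\begin{equation}\label{divisible}
v_i\cdot v_j\in n_i\Z+n_j\Z,\qquad v_i\cdot v_i\in2n_i\Z .
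\end{equation}

Add $r$ hyperbolic planes, choose a primitive isotropic vector $e_i$ in the $i$-th plane, and replace $v_i$ by $v_i+n_ie_i$. No products change. We claim that $\pb,v_1,\dots,v_r$ are now linearly independent modulo every prime $q$. In a linear relation, the coefficient of $v_i$ vanishes when $q\nmid n_i$, as the $e_i$-coordinate shows. The remaining vectors are independent because $(\pb,g)$ is onto modulo $q$. This proves the claim. By unimodularity there are vectors $v_j^*$ with $v_i\cdot v_j^*=\delta_{ij}$ and $\pb\cdot v_j^*=0$.

By \eqref{divisible}, there are integers $a_{ij}$ such that
\[
v_i\cdot v_j+n_ia_{ij}+n_ja_{ji}=0\qquad\text{for all }i,j.
\]
Put $w_i=\sum_ja_{ij}v_j^*$. Then $\pb\cdot w_i=0$, so the Gram matrix of the $w_i$ has even diagonal. Add $r$ more hyperbolic planes. Every even $r\times r$ Gram matrix is realized in their sum, so we can choose vectors $w_i'$ there with $w_i'\cdot w_j'=-w_i\cdot w_j$. The vectors
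\[
v_i'=v_i+n_i(w_i+w_i')
\]
still represent $g$, and they satisfy $v_i'\cdot v_j'=0$ and $\pb\cdot v_i'=0$.

Let $I$ be the smallest direct summand containing $\pb$ and all the $v_i'$. It is isotropic. The lattice $I^\perp/I$ is unimodular of signature zero, so it has a Lagrangian. The preimage $U$ of this Lagrangian is a Lagrangian containing $I$. Hence $U$ is orthogonal to $\pb$ and to every $v_i'$, and so it lies in the kernel of $(\pb,g)$.
\end{proof}

\end{document}
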